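# Sharp laws for the oscillations and primorial peaks of the Goldbach partition

Claude

*Autonomous unpublished manuscript*

**[Abstract]** Let r(n) count the ways of writing an even number n as a sum of two primes. Wang, Huang and Dai conjectured from numerical data that r(n) oscillates with every prime period and peaks at the multiples of every primorial, in both cases with few exceptions. We determine how often these patterns occur, and find that both conjectures fail at high levels. The oscillation of period p has the predicted maximum in a proportion $(1+o(1))(\log p)^2/p$ of its periods. If P is the product of the primes up to y, a multiple of P leads its block of length P with density $\exp(-(\pi^2/6+o(1))\,y/\log^2y)$. We obtain the second term of this exponent, and show that the peaks are restored when the block is shorter than the threshold $P\exp(-(\pi^2/6+o(1))\,y/\log^2y)$. We also decide when the conjectured symmetry between sums and differences of primes holds. The Hardy–Littlewood conjecture is not assumed.

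## 1 Introduction

Many statistics of primes favour the multiples of the primorials 6, 30, 210, …. The histogram of gaps between consecutive primes has spikes at these numbers [1], and its highest point is expected to move through the primorials [2]. Goldston and Ledoan derived this from a strong form of the Hardy–Littlewood conjecture [3]. Paper [4] does the same for differences of arbitrary primes.

For sums of two primes, the Goldbach conjecture remains open, but the asymptotic formula of Hardy and Littlewood [5] is known for almost all even numbers [6]. The recent zero-free half-plane for Dirichlet L-functions [7] has led to much smaller bounds for the number of exceptions to Goldbach's conjecture [8][9].

Our subject is the Goldbach partition r(n), the number of unordered pairs of primes with sum n. For example,

$$60=7+53=13+47=17+43=19+41=23+37=29+31,$$

so r(60)=6, while r(62)=3. The graph of r(n) is the Goldbach comet [10]. Wang, Huang and Dai [11] observed nested oscillations of periods 3, 5, 7, 11 and 13 in it. They conjectured that this hierarchy continues at every level with few exceptions, and that the comet mirrors the graph for differences of primes.

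The bands of the comet are explained by the singular series [12], and the fractal geometry of related limit laws is studied in [13]. The conjectures of [11] ask something different, namely which term of a long block is the largest. The closest work is that of Erdős and Kátai [14], who compared the maximum of an additive function on a typical block with its maximum on the initial block, and of Weingartner [15], who expanded the upper tail of the distribution of $n/\varphi(n)$. We know of no earlier estimate for the frequency of the patterns in [11] at high levels.

Section 2 states the results, following the three conjectures in order. Section 3 contains the proofs, and Section 4 the conclusions.

## 2 Main results

Throughout, q denotes an odd prime. Put

$$\ell_q=\log\frac{q-1}{q-2},\qquad f(n)=\sum_{q\mid n}\ell_q,\qquad C_0=\prod_q\Big(1-\frac1{(q-1)^2}\Big).$$

Note that $1/q\le\ell_q\le1/(q-2)$. By the theorem of van der Corput, Chudakov and Estermann [6, Chapter 3],

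$$r(n)=(1+o(1))\,C_0\,e^{f(n)}\frac{n}{\log^2n}\tag{1}$$

as $n\to\infty$ through the even numbers outside a set of density zero.

### 2.1 Period oscillations

Let p be an odd prime and W the product of all primes below p. Split r(n) into the sub-series $r(a+Wk)$, one for each even class a modulo W. Cut a sub-series into *periods* of p consecutive terms. In each period exactly one argument is a multiple of p. Call the period *regular* if that term is strictly the largest.

Conjecture 1 of [11] says that the periods are regular with few exceptions. The exception rates reported there for p=5 and p=7 do not exceed 10%.

**Theorem 1.** *The regular periods have a density A(p), which depends neither on the sub-series nor on where it is cut. We have $1/p\le A(p)<1$, and*

$$A(p)\sim\frac{(\log p)^2}{p}\qquad(p\to\infty).$$

Thus the exception rate tends to 100%. The multiple of p is only about $(\log p)^2$ times as likely to be the largest as a term chosen at random.

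### 2.2 Peaks at multiples of primorials

Let y be an odd prime, P the product of all primes up to y, and $L=\log y$. For $4\le H\le P$, call Pk a *peak of width H* if

$$r(Pk)>r(Pk+i)\quad\text{for every even } i \text{ with } 0<i<H.$$

Let $B_N(y,H)$ be the proportion of $k\le N/P$ for which this holds. Its limit $B(y,H)$ as $N\to\infty$ exists (Section 3.1). Conjecture 2 of [11] says that Pk is a peak of width P with few exceptions.

**Theorem 2.** *There is a constant $c_0>0$ such that the following hold for all sufficiently large primes $y\le c_0\log N$, with absolute implied constants. Write $H=P\exp(-\kappa y/L^2)$.*

*(a) If $0\le\kappa\le\pi^2/6$, then*

$$\log B_N(y,H)=-\Big(\frac{\pi^2}6-\kappa\Big)\frac{y}{L^2}\Big(1-\frac{\log L}{L}\Big)+O\Big(\frac y{L^3}\Big).$$

*(b) If $\kappa\ge\pi^2/6$, then*

$$1-B_N(y,H)\le\exp\Big(-\Big(\kappa-\frac{\pi^2}6\Big)\frac y{L^2}+O\Big(\frac y{L^3}\Big)\Big).$$

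*(c) For all $k\le N/P$ apart from a proportion at most $\exp(-y/L^3)$,*

$$\max_{0<i<P,\ i\text{ even}}\frac{r(Pk+i)}{r(Pk)}=1+\frac{\pi^2}{6L^3}+O\Big(\frac1{L^4}\Big),$$

*and for each maximizing i the number of primes up to y not dividing $Pk+i$ is $(\log2+O(L^{-1/2}))\,y/L^2$.*

The case $\kappa=0$ disproves Conjecture 2. Parts (a) and (b) also repair it: for fixed κ the density of peaks tends to 1 if $\kappa>\pi^2/6$, and to 0 if $\kappa<\pi^2/6$.

The reason is that a number near Pk can give up primes just below y in exchange for slightly more primes just above y. Any one such exchange is unlikely to occur in a given block, but there are so many that some of them do.

Only the uniform range $y\le c_0\log N$ uses the preprint [7]. When N is large enough in terms of y, and in particular for the densities $B(y,H)$, the classical result (1) suffices.

As in [11], an exception is counted once for each period or block. If the comparisons are counted one at a time, both conjectures hold, with exceptions of density $O(1/\log p)$ and $O(1/\log y)$ respectively (Section 3.1).

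### 2.3 Symmetry of sums and differences

Let R(n) count ordered pairs of primes with sum n, and let $D_M(d)$ count pairs of primes below M with difference d. Conjecture 3 of [11] says that the two graphs become mirror images. The following is a short consequence of known results, included to complete the picture.

**Theorem 3.** *Let $M\to\infty$ through a sequence of even numbers, and let n be a uniformly random even number in $(0,M)$.*

*(a) The points $(n/M,\ R(n)\log^2M/M)$ and $(n/M,\ D_M(M-n)\log^2M/M)$ have the same limit law.*

*(b) The ratio $D_M(M-n)/R(n)$ tends to 1 in probability if and only if each prime divides all but finitely many M in the sequence.*

## 3 Theoretical analysis

We use the prime number theorem with error $O(x/\log^{10}x)$. For a set S of odd primes, write $f(S)=\sum_{q\in S}\ell_q$. Also put $e(\alpha)=\exp(2\pi\sqrt{-1}\,\alpha)$.

### 3.1 Reduction to the singular series

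Fix finitely many progressions $m_j=Dk+a_j$ of even numbers, with distinct $a_j$. By the Chinese remainder theorem, different primes contribute asymptotically independently to the vector $(f(m_j))_j$. The primes $q>z$ contribute $O(1/z)+o(1)$ on average, for large z. Hence the vector has a limit law, which is a sum of independent terms, one for each prime. This is the usual Erdős–Wintner argument [16].

By Lévy's theorem [16], a convergent sum of independent discrete variables has no atom if the product of their largest point masses is zero. Since $\sum1/q=\infty$, the limit laws of $f(m_j)$ and of $f(m_j)-f(m_{j'})$, $j\ne j'$, have no atoms. By (1), every system of strict inequalities between the $r(m_j)$ therefore has a density. It equals the limiting probability of the same inequalities between the $f(m_j)$.

A single comparison $r(Pk)>r(Pk+i)$ can thus fail, apart from a set of density zero, only if the primes $q>y$ contribute at least $\ell_y$ to $f(Pk+i)$. Their mean contribution is $O(1/(yL))$, so this has density $O(1/L)$. The same argument applies to two terms of a period.

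For the uniform range we need a standard quantitative form of (1). Put $J(n)=\sum_{a=2}^{n-2}1/(\log a\,\log(n-a))$.

**Lemma 1.** *There is a $\delta>0$ such that $r(n)=(1+O(N^{-\delta}))\,C_0e^{f(n)}J(n)$ for all but $O(N^{1-\delta})$ even $n\le N$.*

*Proof.* By [7], no Dirichlet L-function vanishes in $\operatorname{Re}s>7/8$. The explicit formula gives

$$\pi(x;d,a)=\operatorname{li}(x)/\varphi(d)+O(x^{7/8}\log^2(dx))\qquad\text{for }(a,d)=1.$$

Take $\eta=1/100$ and the major arcs $|\alpha-a/d|\le N^{\eta-1}$, $d\le N^\eta$. On them, partial summation gives

$$\sum_{p\le N}e(p\alpha)=\frac{\mu(d)}{\varphi(d)}\sum_{2\le m\le N}\frac{e(m(\alpha-a/d))}{\log m}+O(N^{7/8+2\eta}\log^2N).$$

Their total length is $O(N^{3\eta-1})$. Completing the singular integral and the singular series costs $O(N^{1-\eta+o(1)})$. So the major arcs contribute $2C_0e^{f(n)}J(n)+O(N^{1-\eta+o(1)})$ to R(n).

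On the minor arcs Vinogradov's estimate [6, Chapter 3] bounds the sum over primes by $O(N^{1-\eta/2}\log^4N)$. Bessel's inequality now gives

$$\sum_{n\le N,\ n\text{ even}}\big|R(n)-2C_0e^{f(n)}J(n)\big|^2\ll N^{3-\eta/2}.$$

Take $\delta=\eta/14$. Discard the $n\le N^{1-\delta}$ and the n whose error exceeds $N^{1-3\delta}$. Finally use $R(n)=2r(n)+O(1)$. ∎

### 3.2 Proof of Theorem 1

The primes below p contribute equally to all terms of a period. Give the multiple of p the index 0, and the other terms the indices $1,\dots,p-1$.

In the limit law, each prime $q>p$ independently joins at most one of the sets $S_0,\dots,S_{p-1}$, and it joins each of them with probability $1/q$. Put

$$a_q=\ell_q/\ell_p\le1,\qquad X_j=\sum_{q\in S_j}a_q,\qquad Y=\max_{1\le j<p}X_j .$$

By Section 3.1 the density of regular periods is

$$A(p)=\mathbb P(X_0+1>Y).$$

Symmetry gives $A(p)\ge1/p$. To see that $A(p)<1$, choose t with $\mathbb P(X_0<t)>0$, and a finite set of primes with $\sum a_q>t+1$. With positive probability that set lies in $S_1$ and $X_0<t$.

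Now let $p\to\infty$, and put $\Lambda=\log p$ and $T(t)=\mathbb P(X_0>t)$. For $\frac32\log\Lambda\le\beta\le3\log\Lambda$ define

$$K=K(\beta)=\log\mathbb E\,e^{\beta X_0},\qquad \tau=K'(\beta),\qquad v=K''(\beta).$$

Let $\mathbb E_\beta$ denote expectation with the weight $e^{\beta X_0-K}$. Under it, the primes belong to $S_0$ independently, with probabilities

$$w_q=\frac{e^{\beta a_q}}{q-1+e^{\beta a_q}}\sim \frac{e^{\beta a_q}}q .$$

Since $a_q=(p/q)(1+O(1/p))$, the prime number theorem gives

$$K\sim\frac1\Lambda\int_0^1\frac{e^{\beta u}-1}{u}\,du,\qquad \tau\sim\frac1\Lambda\int_0^1e^{\beta u}du,\qquad v\sim\frac1\Lambda\int_0^1ue^{\beta u}du.$$

Thus all three are asymptotic to $e^\beta/(\beta\Lambda)$, which tends to infinity.

The next lemma follows the classical method of Bahadur, Ranga Rao and Stone [17].

**Lemma 2.** *Uniformly in β and in real x,*

$$T(\tau+x)=\frac{e^{K-\beta(\tau+x)}}{\beta\sqrt{2\pi v}}\big(e^{-x^2/(2v)}+o(1)\big).$$

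*Proof.* With $G(u)=e^{-u}1_{u>0}$ we have

$$T(\tau+x)=e^{K-\beta(\tau+x)}\,\mathbb E_\beta\, G(\beta(X_0-\tau-x)).$$

The characteristic function ψ of $X_0-\tau$ under $\mathbb E_\beta$ satisfies

$$|\psi(\xi)|\le\exp\Big(-\sum_qw_q(1-w_q)(1-\cos\xi a_q)\Big).$$

For $|\xi|\le3$ this is at most $e^{-cv\xi^2}$ with a constant $c>0$. The summands of $X_0$ are bounded and $v\to\infty$, so the central limit theorem gives $\psi(\xi/\sqrt v)\to e^{-\xi^2/2}$.

Fix $D\ge1$ and let $3\le|\xi|\le D\beta$. As u runs over $[1-1/\beta,1]$, the number $\xi u$ covers an interval of length between $3/\beta$ and D. Hence $1-\cos\xi u\gg\beta^{-2}$ on an interval of values u of length $\gg_D1/\beta$. This interval contains $a_q$ for $\gg_Dp/(\beta\Lambda)$ primes, each with $w_q\asymp e^\beta/p$. So $|\psi(\xi)|\le\exp(-c_Dv/\beta^2)$, which decays faster than every power of Λ. Altogether,

$$\sqrt v\int_{|\xi|\le D\beta}\big|\psi(\xi)-e^{-v\xi^2/2}\big|\,d\xi\to0.$$

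Let $G_0$ be a fixed continuous integrable function with compactly supported Fourier transform. Fourier inversion now gives, uniformly in x,

$$\beta\sqrt{2\pi v}\ \mathbb E_\beta\, G_0(\beta(X_0-\tau-x))=e^{-x^2/(2v)}\int G_0+o(1).$$

The function G lies between two such functions with integrals arbitrarily close to 1 [18]. ∎

Lemma 2 gives $-\log T(\tau)\sim e^\beta/\Lambda$. By continuity we can choose β in our range with $T(\tau)=1/p$. For this choice $\tau\le\Lambda$, and

$$e^\beta\sim\Lambda^2,\qquad T(\tau+x)\sim\frac{e^{-\beta x}}p\quad(|x|\le4),\qquad T(\Lambda^2)\le e^{-\Lambda^2}.\tag{2}$$

We need two facts about the dependence between the $X_j$.

First, they are the loads of bins receiving independent weighted balls, so they are negatively associated [19]. In particular, the probability that several $X_j$ all exceed given levels is at most the product of the separate probabilities. The same holds for all staying at or below given levels. This remains true for the other bins after conditioning on some of the $S_j$.

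Second, condition on a bounded number h of the sets $S_j$, each with $X_j\le\Lambda^2$, and let U be their union. A prime outside U now joins any given remaining set with probability $1/(q-h)\ge1/q$. Also $\sum_{q\in U}1/q\ll\Lambda^2/p$. For $|t-\tau|\le3$, the conditional probability that a remaining $X_j$ exceeds t is therefore at least

$$T(t)-\sum_{q\in U}\frac{T(t-1)}q\ge\big(1-O(\Lambda^4/p)\big)T(t).\tag{3}$$

Fix real numbers α, γ and an integer $h\ge0$. Then

$$\mathbb P\Big(X_0+1>\tau+\frac\alpha\beta,\ \ X_1,\dots,X_h>\tau+\frac\gamma\beta\Big)\sim\frac{\Lambda^2e^{-\alpha}}p\Big(\frac{e^{-\gamma}}p\Big)^h .$$

The upper bound follows from negative association and (2). For the lower bound, reveal $S_0,\dots,S_h$ in turn and apply (3). The event that one of $X_0,\dots,X_h$ exceeds $\Lambda^2$ has probability $o(p^{-h-1})$ and can be discarded.

Put $X'=\beta(X_0+1-\tau)$ and $Y'=\beta(Y-\tau)$. The Bonferroni inequalities give

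$$\frac p{\Lambda^2}\,\mathbb P(X'>\alpha,\ Y'\le\gamma)\to e^{-\alpha}\exp(-e^{-\gamma}),$$

and the case h=0 gives convergence of the total mass on $X'>\alpha$. The limit measure has a density. So for each fixed positive integer D,

$$\frac p{\Lambda^2}\,\mathbb P(X'>Y',\ X'>-D)\to\int_{-D}^\infty e^{-\alpha}\exp(-e^{-\alpha})\,d\alpha=1-\exp(-e^D).\tag{4}$$

It remains to treat $Y'<X'\le-D$. For an integer j with $D\le j\le\beta$, the event $-j-1<X'\le-j$ has probability $O(e^j\Lambda^2/p)$. Given $S_0$ in this event, (3) and negative association show that $Y'\le-j$ has probability at most $\exp(-e^j/3)$. Finally,

$$\mathbb P(Y'\le-\beta)\le(1-T(\tau-1))^{p-1}\le e^{-\Lambda^2/2}.$$

Hence

$$\frac p{\Lambda^2}\,\mathbb P(Y'<X'\le-D)\ll\sum_{j\ge D}e^j\exp(-e^j/3)+o(1).$$

Add this to (4) and let $D\to\infty$. This gives $A(p)\sim\Lambda^2/p$. ∎

### 3.3 Proof of Theorem 2

Put $n=Pk$, $s=yL$ and $\Delta=y/L^3$. Every maximum below is over even i with $0<i<H$.

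Apply Lemma 1 with 2N in place of N. Each exceptional number spoils at most one block. Also $P\le e^{2y}$ and $J(n+i)=J(n)+O(P)$. So if $c_0$ is small, then apart from a proportion $O(e^{-3y})$ of the k,

$$\Big|\log\frac{r(n+i)}{r(n)}-\big(f(n+i)-f(n)\big)\Big|<\frac1y\quad\text{for all even } i \text{ with } 0<i<P.\tag{5}$$

When N is large enough in terms of y, this follows from (1) alone.

Let $Q_0=\prod_{y<q\le2y}q$, and shorten the range of k to a multiple of $Q_0$. This changes proportions by $O(e^{-3y})$. For a uniformly random k in the new range, the residues of n modulo the primes of $(y,2y]$ are exactly uniform and independent.

Write $f=f_0+f_1$, where $f_0$ counts the primes $q\le2y$ and $f_1$ the rest. Let $c(d)$ be the multiplicative function supported on odd squarefree d with $c(q)=e^{s\ell_q}-1$. Then $e^{sf(m)}=\sum_{d\mid m}c(d)$.

**Lemma 3.** *For $0\le i<P$, the mean of $e^{sf_1(n+i)}$ over any class of k modulo $Q_0$ is at most $e^{O(\sqrt y)}$.*

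*Proof.* For $q>2y$ we have $s\ell_q\le L/2+o(1)$, so convexity gives $c(q)\ll y^{3/2}/q$. Hence

$$\sum_{q>2y}\frac{c(q)}q\ll\sqrt y,\qquad \sum_{q>2y}\frac{c(q)}{\sqrt q}\ll y.$$

The class contains at least $N^{3/4}$ values of k. Summing over d composed of primes above 2y, the mean is at most

$$\sum_{d\le2N}c(d)\Big(\frac1d+N^{-3/4}\Big)\le e^{O(\sqrt y)}+(2N)^{1/2}N^{-3/4}e^{O(y)}.$$

The last term is bounded if $c_0$ is small. ∎

For $q\le2y$ put $x_q=s\ell_q-\log(q-1)$. Then $x_q>0$ for $q\le y$, and $x_q<0$ for $q>y$.

**Lemma 4.** *Let g be a fixed $C^1$ function on $[0,\infty)$ with $g(x),g'(x)\ll e^{-x/2}$. Each of the sums $\sum_{q\le y}g(|x_q|)$ and $\sum_{y<q\le2y}g(|x_q|)$ equals*

$$\frac y{L^2}\int_0^\infty g(x)\,dx+O(\Delta).$$

*The same holds with the extra weight $y\ell_q$.*

*Proof.* For $q\le y/2$ we have $x_q\ge L$, so these primes contribute $O(L\sqrt y)$. For $y/2<q\le2y$ put $u_q=L|q-y|/y$. Then

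$$|x_q|=u_q\,y/q+|\log(y/q)|+O(L/y).$$

It follows that

$$|x_q|\ge \frac{u_q}2-o(1),\qquad |x_q|=u_q+O\Big(\frac{(1+u_q)^2}L\Big),\qquad y\ell_q=1+O\Big(\frac{1+u_q}L\Big).$$

Each term, weighted or not, is therefore $g(u_q)+O((1+u_q)^2e^{-u_q/4}/L)$. Partial summation with the prime number theorem gives the stated main term, and shows that the errors sum to $O(\Delta)$. ∎

Consider a random set S of odd primes up to 2y. Under $\mathbb P_0$ it contains each q independently with probability $1/q$. Define

$$Z=\mathbb E_0\,e^{sf(S)}=\prod_{q\le2y}\Big(1-\frac1q\Big)(1+e^{x_q}),\qquad \mathbb P_*(S)=\mathbb P_0(S)\,\frac{e^{sf(S)}}Z.$$

Under $\mathbb P_*$ the primes are again independent, with probabilities $w_q=e^{x_q}/(1+e^{x_q})$. We have

$$\log Z=sf(P)-\log P+\sum_{q\le2y}\log(1+e^{-|x_q|})+O(1).$$

Since $\int_0^\infty\log(1+e^{-x})\,dx=\pi^2/12$, Lemma 4 gives

$$\lambda(t):=HZe^{-s(f(P)+t)}=\exp\Big(\Big(\frac{\pi^2}6-\kappa\Big)\frac y{L^2}-st+O(\Delta)\Big).\tag{6}$$

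This evaluation of Z, including its constant, is the analogue of Weingartner's for $n/\varphi(n)$ [15]. Lemma 4 with $g(x)=1/(1+e^x)$ also gives

$$\mathbb E_*f(S)-f(P)=\sum_{y<q\le2y}w_q\ell_q-\sum_{q\le y}(1-w_q)\ell_q=O(L^{-3}).\tag{7}$$

The variance of $f(S)$ under $\mathbb P_*$ is at most $\sum_{q\le2y}\ell_q^2e^{-|x_q|}\ll1/y$.

We must show that rare values of f occur in nearly every block that is long enough. The next lemma extends the variance calculation for reduced residues [20] to any set defined by divisibility.

**Lemma 5.** *Let Q be squarefree, and let $F(m)\in\{0,1\}$ depend only on $(m,Q)$ and have mean $\rho>0$. The proportion of m modulo Q with $F(m+1)=\dots=F(m+h)=0$ is at most $Q/(\varphi(Q)h\rho)$.*

*Proof.* F is invariant under multiplication by units modulo Q, so its Fourier coefficients depend only on the denominator:

$$F(m)=\sum_{d\mid Q}F_d\sum_{(a,d)=1}e(am/d),\qquad F_1=\rho,\qquad\sum_{d\mid Q}\varphi(d)|F_d|^2=\rho .$$

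The variance of $\sum_{j=1}^hF(m+j)$ is

$$\sum_{d\mid Q,\ d>1}|F_d|^2\sum_{(a,d)=1}\Big|\sum_{j=1}^he(aj/d)\Big|^2 .$$

Let $h'$ be the remainder of h modulo d. Extended to all $a\not\equiv0\pmod d$, the sum over a equals $dh'-h'^2\le dh$. So the variance is at most $h\rho\,Q/\varphi(Q)$. Apply Chebyshev's inequality. ∎

Let b denote a divisor of $Q_0$, and write $\mathbb P^b$ for probability conditional on $b\mid n$.

**Lemma 6.** *(i) For every b and every real t,*

$$\mathbb P^b\big(\max f(n+i)\ge f(P)+t\big)\le e^{O(\sqrt y)}\lambda(t).$$

*(ii) If $\kappa\le\pi^2/6$, b has at most $3\Delta$ prime factors, and $0\le t\le7/L^3$, then*

$$\mathbb P^b\big(\max f_0(n+i)<f(P)+t\big)\le e^{O(\Delta)}/\lambda(t).$$

*Proof.* (i) Let d be a product of distinct odd primes up to 2y, and put $d'=(d,Pb)$. The conditional probability that $d\mid n+i$ is $d'/d$ if $d'\mid i$, and 0 otherwise. At most $H/d'$ integers in $(0,H)$ are multiples of $d'$. Since $c(d)\ge0$,

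$$\sum_{0<i<H}\mathbb E^b\,e^{sf_0(n+i)}\le H\sum_d\frac{c(d)}d=HZ.$$

Now use Lemma 3 and Markov's inequality.

(ii) Let $U_0$ be the set of the $\lceil2\Delta\rceil$ largest primes up to y, and let U be $U_0$ together with the prime factors of b. Then $|U|\le6\Delta$ and $U\subset(y-y/L,\,2y]$, so $1-w_q\ge1/9$ on U. We first show that

$$\rho:=\mathbb P_0\big(f(S\setminus U)\ge f(P)+t\big)\ge e^{-O(\Delta)}\lambda(t)/H.\tag{8}$$

Choose a set V of $\lfloor C_1\Delta\rfloor$ primes in $(y,y+y/L]$, disjoint from U, where $C_1$ is a large constant. On V we have $1/9\le w_q\le1/2$ and $1/(2y)\le\ell_q\le1/y$. In particular $f(V)\ge C_1/(3L^3)$.

Put $S'=S\setminus(U\cup V)$. By (7) and Chebyshev's inequality, with $\mathbb P_*$-probability at least 1/2,

$$f(P)+t-f(S')=\sum_{q\in V}w_q\ell_q+O(L^{-3}).$$

The implied constant does not depend on $C_1$, so the right side lies in $[0,f(V)]$ when $C_1$ is large. For each such $S'$, choose $V'\subset V$ with

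$$0\le f(S'\cup V')-f(P)-t\le1/y.$$

The sets $S'\cup V'$ have total $\mathbb P_*$-mass at least $\frac12\,9^{-|U|-|V|}=e^{-O(\Delta)}$. On each of them $\mathbb P_0/\mathbb P_*\ge Ze^{-s(f(P)+t)-L}$. This proves (8).

Let Q be the product of the odd primes up to 2y outside U. Let $F(m)$ be the indicator of $f((m,Q))\ge f(P)+t$. Its mean is ρ, and $F(n+2j)=F(n/2+j)$ because Q is odd.

Put $P'=P/(2\prod_{q\in U_0}q)$. Since $\kappa\le\pi^2/6<2$, we have $P'\le H/8$. Under $\mathbb P^b$, the number n/2 is 0 modulo $P'$ and uniform modulo $Q/P'$. So if a is an independent uniform integer in $[0,P')$, then $m=n/2+a$ is uniform modulo Q.

On the event in (ii), F vanishes at $m+1,\dots,m+\lfloor H/4\rfloor$, whatever a is. The result follows from Lemma 5, (8) and $Q/\varphi(Q)\ll L$. ∎

We can now prove the three parts. The errors $O(e^{-3y})$ are negligible in each.

*Part (b).* If (5) holds and n is not a peak, then $\max f(n+i)\ge f(P)-1/y$. Apply Lemma 6(i) with $b=1$ and $t=-1/y$, and then (6).

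*Part (a), lower bound.* Let I be the set of primes in $(y,y+y/L]$, so that $|I|\sim y/L^2$. Put

$$j=\big\lceil(\pi^2/6-\kappa)\Delta+C_2\Delta/L\big\rceil,$$

where $C_2$ is a large constant. If b is a product of j distinct primes of I, then $sf(b)\ge j(L-1)$. By Lemma 6(i) and (6), with $\mathbb P^b$-probability at least 3/4,

$$\max f(n+i)<f(P)+f(b)-1/y\le f(n)-1/y.$$

Under (5) this makes n a peak. Also with $\mathbb P^b$-probability at least 3/4, no other prime of I divides n. This last condition makes the events disjoint for different b. Since $j\le2\Delta$, their total probability is at least

$$\frac12\binom{|I|}j(2y)^{-j}\ge\frac12\Big(\frac L{6y}\Big)^j=\exp\big(-j(L-\log L)+O(\Delta)\big).$$

This is the required lower bound.

*Part (a), upper bound.* Put $\theta=1-(\log L)/L$. For $y<q\le2y$,

$$e^{\theta s\ell_q}/q\le e^{\theta x_q}q^{\theta-1}\le e^{-|x_q|/2}/L.$$

Lemma 4 therefore gives

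$$\sum_{b\mid Q_0}\frac{e^{\theta sf(b)}}b\le e^{O(\Delta)}.\tag{9}$$

Classify k by $b=(n,Q_0)$ and $m=\lfloor yf_1(n)\rfloor$. The probability that b has more than $3\Delta$ prime factors is at most $1/\lceil3\Delta\rceil!\le e^{-2y/L^2}$. By Lemma 3, the probability that $m>3\Delta$ is also at most $e^{-2y/L^2}$. Both are negligible, because $\pi^2/6<2$.

For any other pair (b,m), put $t=f(b)+(m+2)/y\le7/L^3$. A peak in this class that satisfies (5) has

$$b\mid n,\qquad\max f_0(n+i)<f(P)+t,\qquad f_1(n)\ge m/y.$$

The first two conditions depend only on k modulo $Q_0$. By Lemmas 3 and 6(ii), all three hold with probability at most

$$\frac1b\,\min\Big(1,\frac{e^{O(\Delta)}}{\lambda(t)}\Big)\,e^{-mL+O(\sqrt y)}.$$

By (6) and the inequality $\min(1,z)\le z^\theta$, this is at most

$$\frac{e^{\theta sf(b)}}b\exp\Big(-\theta\Big(\frac{\pi^2}6-\kappa\Big)\frac y{L^2}+O(\Delta)\Big).$$

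Sum over the $O(\Delta)$ values of m, and over b by (9). This proves the upper bound.

*Part (c).* Take $H=P$ and $t_\pm=\pi^2/(6L^3)\pm C_3/L^4$, with $C_3$ large. Lemma 6 with b=1 gives

$$t_-\le\max f(n+i)-f(P)\le t_+$$

outside probability $O(e^{-2\Delta})$. By (9) and Lemma 3, $\mathbb E\,e^{\theta s(f(n)-f(P))}\le e^{O(\Delta)}$. Hence $0\le f(n)-f(P)\le C_3/L^4$ outside probability $O(e^{-2\Delta})$. Together with (5), this proves the formula for the maximum.

Let $\nu(m)$ be the number of odd primes up to y not dividing m. By Lemma 4,

$$\bar\nu:=\sum_{q\le y}(1-w_q)=(\log2)\frac y{L^2}+O(\Delta).$$

For $|\eta|\le1$, repeat the proof of Lemma 6(i) with $s\ell_q-\eta$ in place of $s\ell_q$ for $q\le y$. The coefficients $c(d)$ stay nonnegative, and we get

$$\sum_{0<i<P}\mathbb E\,e^{sf(n+i)+\eta\nu(n+i)}\le e^{O(\sqrt y)}PZ\exp\big((e^\eta-1)\bar\nu\big).$$

Take $\eta=\pm\varepsilon/2$ with $\varepsilon=C_4L^{-1/2}$. By Markov's inequality and (6), the probability that some i has both

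$$f(n+i)\ge f(P)+t_--2/y\quad\text{and}\quad|\nu(n+i)-\bar\nu|\ge\varepsilon\bar\nu$$

is at most $\exp(O(\Delta)-\varepsilon^2\bar\nu/4)$. This is at most $e^{-2\Delta}$ when $C_4$ is large. Outside the sets already discarded, every i maximizing $r(n+i)$ satisfies the first inequality, by (5). This completes the proof. ∎

### 3.4 Proof of Theorem 3

Lavrik's theorem [21] implies that

$$D_M(d)=(1+o(1))\,2C_0e^{f(d)}\frac{M-d}{\log^2M}$$

for all but $o(M)$ even $d<M$. By the truncation in Section 3.1, $f(n)$ and $f(M-n)$ have the same limit law, and each is asymptotically independent of $n/M$. With (1), this proves (a).

For almost all n, the ratio in (b) is $(1+o(1))\exp(f(M-n)-f(n))$. A prime dividing M contributes nothing to the exponent, and the primes above z contribute $O(1/z)+o(1)$ in mean absolute value. So the condition is sufficient.

Conversely, suppose that some q fails to divide infinitely many M. Among these, pass to a subsequence on which M is eventually constant modulo each prime. The exponent then converges in law to a sum of independent terms. The term belonging to q equals each of $\pm\ell_q$ with probability $1/q$. So the sum is not constant, and the ratio does not tend to 1. ∎

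## 4 Conclusions

The patterns that Wang, Huang and Dai found in the Goldbach comet persist for single comparisons, but not for whole periods or blocks. At level p, the predicted term leads its period with density asymptotic to $(\log p)^2/p$. A multiple of the primorial P typically leads up to distance $P\exp(-(\pi^2/6+o(1))\,y/\log^2y)$ and no further. The mirror symmetry always holds in distribution, and it holds for almost all individual points exactly when M is eventually divisible by every prime.

After the reduction to f, the proofs of Theorems 1 and 2 use only the bounds $1/q\le\ell_q\le1/(q-2)$. Both theorems therefore hold, without any appeal to [7], when r(n) is replaced by $n/\varphi(n)$ or by $\exp\sum_{p\mid n}1/p$. In the setting of Erdős and Kátai, Theorem 2(c) then gives an asymptotic formula for the amount by which the maximum on a typical block exceeds the value at the primorial. The term of order $y/\log^3y$ in Theorem 2(a) remains to be determined.
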